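\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title{Weyl's law for conformal eigenvalues and the CLR constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl law for the infimum, over a conformal class, of the $k$-th normalized eigenvalue of the conformal Laplacian. On every closed manifold the leading coefficient is given by the optimal constant in the Euclidean Cwikel--Lieb--Rozenblum (CLR) inequality. This answers a question of Humbert, Petrides and Premoselli. The proof gives a power-saving remainder and applies to all GJMS operators of subcritical order. We also show that the finite-rank CLR constants in $\R^d$ converge at least at the rate $N^{-1/d}$, and we obtain the leading term for Dirac operators and for operators of fractional order.
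\end{abstract}

\maketitle

\section{Introduction}

A natural way to extend the Yamabe problem is to minimize a higher eigenvalue of the conformal Laplacian instead of the lowest one. Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $d\geq3$ and let $\lambda_1(g)\leq\lambda_2(g)\leq\dots$ be the eigenvalues of $P_g=-\Delta_g+\frac{d-2}{4(d-1)}\mathrm{Scal}_g$. The index $k_+$ of the first positive eigenvalue depends only on the conformal class $[g]$. The \emph{conformal eigenvalues}
$$
\Lambda_k(M,[g])=\inf_{\hat g\in[g]}\lambda_k(\hat g)\vol(M,\hat g)^{2/d}\,,\qquad k\geq k_+\,,
$$
were introduced by Ammann and Humbert \cite{AmHu}; their variational theory is developed in \cite{HuPePr1}. (The same name is used in \cite{CoEl} for suprema of eigenvalues of the Laplace--Beltrami operator, which is a different problem.)

On the round sphere these numbers are tied to the Cwikel--Lieb--Rozenblum bound \cite{Cw,Li,Ro} on the number of negative eigenvalues of a Schr\"odinger operator,
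\begin{equation}\label{eq:clr1}
N(-\Delta-V)\leq L_d\int_{\R^d}V^{d/2}\,dx\,,\qquad V\geq0\,.
\end{equation}
Here $L_d$ is the optimal constant. By stereographic projection, $k\,\Lambda_k(\Sph^d)^{-d/2}$ is the finite-rank version of $L_d$ studied by Frank, Gontier and Lewin \cite{FrGoLe}, and subadditivity shows that it converges to $L_d$. That argument gives no rate.

Recently, Humbert, Petrides and Premoselli \cite{HuPePr2} investigated the growth of $\Lambda_k$ on a general manifold. Adapting the heat kernel method of \cite{LiYa,LeSo}, they proved
\begin{equation}\label{eq:hpp}
e^{-1}\Lambda_1(\Sph^d)\leq\liminf_{k\to\infty}\frac{\Lambda_k(M,[g])}{k^{2/d}}
\leq\limsup_{k\to\infty}\frac{\Lambda_k(M,[g])}{k^{2/d}}\leq L_d^{-2/d}\,.
\end{equation}
They left open whether the limit exists and whether the lower limit can be strictly smaller than $L_d^{-2/d}$. They showed that such a gap would force infinitely many of the infima to be attained.

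Our main purpose is to settle this question. We prove that on \emph{every} closed manifold and in every conformal class
\begin{equation}\label{eq:intro}
\Lambda_k(M,[g])^{d/2}=\frac{k}{L_d}+O\big(k^{1-\frac2{3d}}\big)\,.
\end{equation}
In particular, the gap never occurs. If $g$ is locally conformally flat, the remainder is $O(k^{1-1/d})$, which is the order familiar from Weyl's law for a fixed metric. As far as we know, this is new even for the sphere, where it gives a rate of convergence for the finite-rank constants. The precise statements and their proofs are in Section \ref{sec:weyl}.

Weyl's law for a fixed metric is of no help with \eqref{eq:intro}. The almost minimizing metrics depend on $k$ and may concentrate on arbitrarily many scales, and $L_d$ is strictly larger than the semi-classical constant. What we need is a way of cutting the manifold into pieces at a cost which is uniform in the conformal factor. We cut along thin shells that carry little volume. For the sphere we repeat the cut on decreasing scales, in the manner of the geometric separator theorems \cite{MiTeThVa,Ha}.

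No positivity of heat kernels enters this argument, so we can treat the GJMS operators of order $2s<d$ along with the conformal Laplacian. In Section \ref{sec:gen} we replace the localization formula by Cwikel's theorem. This gives the leading term for operators which are non-local or unbounded from below, such as the Dirac operator.

The mechanism is already visible on the flat torus $\R^d/\Z^d$, and we close the introduction by explaining the lower bound in \eqref{eq:intro} in that case. It amounts to showing that
\begin{equation}\label{eq:torus}
N(-\Delta_{\R^d/\Z^d}-V)\leq L_d\,m+Cm^{1-1/d}\,,\qquad m=\int_{\R^d/\Z^d}V^{d/2}\,dx\,,
\end{equation}
for large $m$. Divide the torus into $K\geq2$ equal slabs perpendicular to the $i$-th axis and select one on which the integral of $V^{d/2}$ is at most $m/K$. Let $S$ be the union of the $d$ selected slabs. Choose real $\chi_i\in C_c^\infty(\R)$ with $\sum_{j\in\Z}\chi_i(\cdot+j)^2=1$ and $|\chi_i'|\leq CK$, which rises from $0$ to $1$ in one copy of the $i$-th slab and returns to $0$ in the next. For periodic $u$ put $v(x)=u(x)\prod_i\chi_i(x_i)$. The IMS formula reads
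$$
\int_{\R^d/\Z^d}\left(|\nabla u|^2-V|u|^2\right)dx=\int_{\R^d}\left(|\nabla v|^2-(V+W)|v|^2\right)dx\,,
$$
where $W=\sum_{i,j}\chi_i'(x_i+j)^2\leq CK^2\,1_S$. The functions $v$ are supported in a box which covers the complement of $S$ once and $S$ at most $2^d$ times. By \eqref{eq:clr1},
$$
N(-\Delta_{\R^d/\Z^d}-V)\leq L_d\,m+C\int_S\left(V^{d/2}+K^d\right)dx\leq L_d\,m+C'\left(\frac mK+K^{d-1}\right).
$$
The choice $K=\lfloor m^{1/d}\rfloor$ gives \eqref{eq:torus}.

\section{The conformal Weyl law}\label{sec:weyl}

In this section $s$ is an integer with $1\leq s<d/2$, and $p=d/(2s)$. We write $L=L_{d,s}$ for the optimal constant in
\begin{equation}\label{eq:clr}
N((-\Delta)^s-V)\leq L\int_{\R^d}V^p\,dx\,,\qquad0\leq V\in L^p(\R^d)\,.
\end{equation}
This inequality holds for all real $0<s<d/2$; see \cite{Cw,Ro}, and \cite{Fr} for a short proof with explicit constants. We always compute $N(\cdot)$ by the variational principle, as the maximal dimension of a space of smooth, compactly supported functions on which the quadratic form is negative definite. We write $N_\Omega(\cdot)$ if the supports are required to lie in the open set $\Omega$. Integrals over $M$ are taken with respect to the Riemannian measure of $g$. Constants denoted by $C$ never depend on the potential.

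The first result says that, to leading order, \eqref{eq:clr} holds on $M$ with the Euclidean constant.

\begin{theorem}\label{main}
Let $P$ be a formally self-adjoint differential operator on $M$ with smooth coefficients and principal symbol $|\xi|_g^{2s}$. Let $\theta=1/d$ if $g$ is locally conformally flat and $\theta=2/(3d)$ otherwise. Then there is a constant $C=C(M,g,P)$ such that for all $0\leq V\in L^p(M)$
$$
N(P-V)\leq L\int_MV^p+C\left(1+\int_MV^p\right)^{1-\theta}.
$$
\end{theorem}

The second result says that \eqref{eq:clr} is almost saturated by a potential of any prescribed large size. For $m\geq0$ let
$$
F(m)=\max\Big\{N((-\Delta)^s-V):\ V\geq0\,,\ \int_{\R^d}V^p\,dx\leq m\Big\}\,.
$$

\begin{theorem}\label{rate}
There is a constant $C=C(d,s)$ such that for all $m\geq0$
$$
Lm-Cm^{1-1/d}\leq F(m)\leq Lm\,.
$$
\end{theorem}

We first explain how these two theorems give the Weyl law. Let $P_g$ be the GJMS operator of order $2s$ \cite{GrJeMaSp}; for $s=1$ it is the conformal Laplacian. It is formally self-adjoint \cite{GrZw}, has principal symbol $|\xi|_g^{2s}$ and satisfies
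\begin{equation}\label{eq:cov}
P_{\omega^2g}\,\phi=\omega^{-d/2-s}P_g\big(\omega^{d/2-s}\phi\big)
\end{equation}
for smooth $\omega>0$. Let $\lambda_k(g)$ be its eigenvalues and $k_+$ the index of the first positive one. For $k\geq k_+$ we put
$$
\Lambda_k(M,[g])=\inf_{\hat g\in[g]}\lambda_k(\hat g)\vol(M,\hat g)^{2s/d}\,.
$$

\begin{corollary}[Conformal Weyl law]\label{weyl}
With $\theta$ as in Theorem \ref{main}, one has for all $k\geq k_+$
$$
-C(M,g,s)\,k^{1-\theta}\leq\Lambda_k(M,[g])^{d/(2s)}-\frac k{L_{d,s}}\leq C(d,s)\,k^{1-1/d}\,.
$$
In particular, $k^{-2s/d}\Lambda_k(M,[g])\to L_{d,s}^{-2s/d}$ as $k\to\infty$.
\end{corollary}

The passage from potentials to metrics is well known; compare \cite{FrGoLe,HuPePr2}.

\begin{lemma}[Duality]\label{dual}
For $k\geq k_+$,
$$
\Lambda_k(M,[g])^p=\inf\Big\{\int_MV^p:\ 0\leq V\in L^p(M)\,,\ N(P_g-V)\geq k\Big\}\,.
$$
\end{lemma}

\begin{proof}
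Let $\hat g=\omega^2g$ and $u=\omega^{d/2-s}\phi$. By \eqref{eq:cov}, the Rayleigh quotient of $P_{\hat g}$ at $\phi$ is $\langle u,P_gu\rangle/\int_M\omega^{2s}|u|^2$. Hence $\lambda_k(\hat g)>0$, and $\lambda_k(\hat g)<\lambda$ if and only if $N(P_g-\lambda\omega^{2s})\geq k$. Since $\int_M(\lambda\omega^{2s})^p=\lambda^p\vol(M,\hat g)$, this proves the formula with the infimum restricted to smooth positive $V$. These are dense among the non-negative functions in $L^p$, and negativity on a fixed finite-dimensional space of smooth functions is an open condition on $V\in L^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
Let $m=k/L+C_1k^{1-1/d}$. If $C_1=C_1(d,s)$ is large, then $F(m)\geq k$ by Theorem \ref{rate}. Thus there are $V\geq0$ with $\int V^p\,dx\leq m$ and a $k$-dimensional space $\mathcal E\subset C_c^\infty(\R^d)$ on which $(-\Delta)^s-V$ is negative. We may assume that $V$ has compact support. In normal coordinates around a point of $M$ put
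$$
V_t(x)=t^{-2s}V(x/t)\,,\qquad u_t(x)=t^{s-d/2}u(x/t)\,.
$$
As $t\to0$ we have $\int_MV_t^p\to\int V^p\,dx$ and $\langle u_t,(P_g-V_t)u_t\rangle\to\langle u,((-\Delta)^s-V)u\rangle$, uniformly on the unit sphere of $\mathcal E$. Lemma \ref{dual} gives $\Lambda_k^p\leq m$, which is the upper bound. (For a more precise comparison with the sphere see \cite{HuPePr1}.)

On the other hand, Lemma \ref{dual} and Theorem \ref{main} give $k\leq L\Lambda_k^p+C(1+\Lambda_k^p)^{1-\theta}$. Since we already know that $\Lambda_k^p\leq Ck$, the lower bound follows.
\end{proof}

The proofs of the two theorems rest on three lemmas. We work with the operator $T$ associated with the form
$$
t[u]=\int|\nabla^su|^2\,,
$$
where $\nabla^s$ is the $s$-fold covariant derivative. On $\R^d$ we have $T=(-\Delta)^s$. Terms of lower order are controlled by
\begin{equation}\label{eq:interp}
\|u\|_{H^s}\|u\|_{H^{s-1}}\leq\epsilon\,t[u]+C\epsilon^{1-2s}\|u\|_2^2\,,\qquad0<\epsilon\leq1\,,
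\end{equation}
which holds both on $M$ and on $\R^d$. It follows from $\|u\|_{H^{s-1}}\leq C\|u\|_{H^s}^{1-1/s}\|u\|_2^{1/s}$, from $\|u\|^2_{H^s}\leq C(t[u]+\|u\|_2^2)$ and from Young's inequality.

\begin{lemma}[Small sets]\label{small}
There are $r_0,C>0$ with the following property. If the open set $\Omega\subset M$ is contained in a ball of radius $r\leq r_0$, then for all $0\leq W\in L^p(M)$ and $0<\epsilon\leq1$
\begin{equation}\label{eq:small}
N_\Omega(T-W)\leq\left(1+C\epsilon+Cr^2\right)L\int_\Omega\left(W+C\epsilon^{1-2s}\right)^p.
\end{equation}
If $g$ is locally conformally flat, the term $Cr^2$ can be omitted. Moreover,
\begin{equation}\label{eq:rough}
N(T-W)\leq C\Big(1+\int_MW^p\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
In normal coordinates around the center of the ball we have $g_{ij}=\delta_{ij}+O(r^2)$, and $\nabla^su$ differs from the tensor $D^su$ of partial derivatives by terms of order at most $s-1$ with bounded coefficients. By compactness these bounds are uniform in the center. By \eqref{eq:interp}, for $u\in C_c^\infty(\Omega)$,
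$$
t[u]\geq\left(1-Cr^2-\tfrac\epsilon4\right)\int|D^su|^2\,dx-C\epsilon^{1-2s}\int|u|^2\,dx\,.
$$
We take $r_0$ so small that $Cr_0^2\leq1/4$. The Riemannian measure is $(1+O(r^2))\,dx$, so \eqref{eq:small} follows from \eqref{eq:clr}.

In the locally conformally flat case we fix finitely many charts in which $g=\omega^2|dx|^2$, with $\omega$ smooth and positive up to the boundary, such that every ball of radius $r_0$ lies in one of them. We write $u=\omega^{s-d/2}v$. Then
$$
t[u]\geq\int|D^sv|^2\,dx-C\|v\|_{H^s}\|v\|_{H^{s-1}}\,,\qquad\int_\Omega W|u|^2=\int W\omega^{2s}|v|^2\,dx\,.
$$
Since $(\omega^{2s})^p\,dx$ is exactly the Riemannian measure, we obtain \eqref{eq:small} without the term $Cr^2$.

Finally, fix finitely many real functions $\chi_j\in C^\infty(M)$, each supported in a ball of radius $r_0$, with $\sum_j\chi_j^2=1$. Then $\sum_jt[\chi_ju]\leq C(t[u]+\|u\|_2^2)$ and therefore
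$$
t[u]-\int_MW|u|^2\geq\sum_j\Big(C^{-1}t[\chi_ju]-\int_M(W+1)|\chi_ju|^2\Big)\,.
$$
Thus \eqref{eq:small} with $\epsilon=1$ implies \eqref{eq:rough}.
\end{proof}

The next lemma takes the place of the IMS formula. For $s\geq2$ the usual localization errors contain derivatives of $u$. The point is to remove them without changing the coefficient of the kinetic energy in the main term.

\begin{lemma}[Cutting]\label{cut}
Let $X=M$ or $X=\R^d$ and let $h>0$. Let $\phi:X\to[0,1]$ be smooth with
\begin{equation}\label{eq:cutoff}
|\nabla^j\phi|\leq C_0\,h^{-j}\,,\qquad1\leq j\leq s\,.
\end{equation}
Put $S=\{\phi>0\}$ and let $\Omega$ be an open set containing $\supp(1-\phi)$. For $0\leq V\in L^p(X)$ let $\mu=\int_S(V^p+h^{-d})$ and assume that $\mu<\infty$. Then there is $\tilde V\geq V$ such that
$$
\int_X\tilde V^p\leq\int_XV^p+C\mu\qquad\text{and}\qquad N(T-V)\leq N_\Omega(T-\tilde V)+C(1+\mu)\,.
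$$
The constant $C$ depends only on $X$, $s$ and $C_0$.
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(X)$ and $0\leq j\leq s$ let
$$
I_j=h^{2j}\int_S\phi^{2j}|\nabla^ju|^2\,.
$$
For $1\leq j\leq s-1$, an integration by parts on $X$ gives
$$
\int_X\phi^{2j}|\nabla^ju|^2\leq C\int_S|\nabla^{j-1}u|\left(\phi^{2j}|\nabla^{j+1}u|+h^{-1}\phi^{2j-1}|\nabla^ju|\right).
$$
Hence $I_j\leq CI_{j-1}^{1/2}(I_{j+1}^{1/2}+I_j^{1/2})$, and so $I_j\leq\eta I_{j+1}+C_\eta I_{j-1}$ for every $\eta>0$. By induction on $j$ we get $I_j\leq\eta I_{j+1}+C_\eta I_0$ for every $\eta>0$, and consequently
\begin{equation}\label{eq:weighted}
\sum_{j=0}^{s-1}I_j\leq\eta I_s+C_\eta I_0\qquad\text{for every }\eta>0\,.
\end{equation}

Now let $\psi=\phi^{2s}$, $u_1=(1-\psi)u$ and $u_2=\psi u$. We have
$$
\nabla^su_1=(1-\psi)\nabla^su-R\,,\qquad\nabla^su_2=\psi\nabla^su+R\,,
$$
where $R$ collects the terms in which a derivative falls on $\psi$. Since $|\nabla^l\psi|\leq Ch^{-l}\phi^{2s-l}$ for $1\leq l\leq s$,
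$$
|R|\leq\psi^{1/2}\rho\,,\qquad\rho=C\,1_S\sum_{j=0}^{s-1}h^{j-s}\phi^j|\nabla^ju|\,.
$$
Using $(1-\psi)^2+\frac12\psi^2\leq1-\frac12\psi$ we find pointwise
\begin{align*}
|\nabla^su_1|^2+\tfrac12|\nabla^su_2|^2&\leq\left(1-\tfrac12\psi\right)|\nabla^su|^2+2|\nabla^su||R|+\tfrac32|R|^2\\
&\leq|\nabla^su|^2-\tfrac14\psi|\nabla^su|^2+6\rho^2\,.
\end{align*}
We have $\int\psi|\nabla^su|^2=h^{-2s}I_s$ and $\int\rho^2\leq Ch^{-2s}\sum_{j<s}I_j$. Thus \eqref{eq:weighted} with a small $\eta$ yields
\begin{equation}\label{eq:ims}
t[u_1]+\tfrac12t[u_2]\leq t[u]+C_1h^{-2s}\int_S|u|^2\,.
\end{equation}

Let $U=(V+C_1h^{-2s})1_S$, so that $\int U^p\leq C\mu$. Define $\tilde V=V$ outside $S$ and $\tilde V=2U$ in $S$. Outside $S$ we have $u=u_1$, and in $S$ we have $|u|^2\leq2|u_1|^2+2|u_2|^2$. Therefore \eqref{eq:ims} implies
$$
t[u]-\int V|u|^2\geq\Big(t[u_1]-\int\tilde V|u_1|^2\Big)+\frac12\Big(t[u_2]-4\int U|u_2|^2\Big)\,.
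$$
The map $u\mapsto(u_1,u_2)$ is linear and injective, and $u_1\in C_c^\infty(\Omega)$. Hence
$$
N(T-V)\leq N_\Omega(T-\tilde V)+N(T-4U)\,.
$$
The last term is at most $C(1+\mu)$ by \eqref{eq:clr} or \eqref{eq:rough}.
\end{proof}

It remains to decide where to cut. We fix $\zeta\in C_c^\infty((-\frac12,\frac12))$ with $0\leq\zeta\leq1$ and $\zeta=1$ near the origin.

\begin{lemma}[Choice of shells]\label{shells}
There are $r_1,C_0,C>0$ with the following property. For $0<r\leq r_1$ and every integer $K\geq1$ there is a finite family of smooth functions $\phi:M\to[0,1]$ such that:
\begin{enumerate}
\item[(i)] each $\phi$ satisfies \eqref{eq:cutoff} with $h=r/K$;
\item[(ii)] for each $\phi$, the support of $1-\phi$ is covered by finitely many disjoint open sets $\Omega_i$, each contained in a ball of radius $2r$;
\item[(iii)] for every finite measure $\nu$ on $M$, some $\phi$ in the family satisfies $\nu(\{\phi>0\})\leq C\nu(M)/K$.
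\end{enumerate}
\end{lemma}

\begin{proof}
Let $3r_1$ be smaller than the injectivity radius and let $x_1,\dots,x_J$ be a maximal family of points with mutual distances at least $r$. The balls $B(x_i,r)$ cover $M$. By comparing volumes we see that each point lies in at most $C$ of the balls $B(x_i,2r)$.

For each $i$ consider the $K$ disjoint shells
$$
\{x:\ r+(l-1)h<\dist(x,x_i)<r+lh\}\,,\qquad l=1,\dots,K\,.
$$
Select one of them, call it $S_i$, and let $\rho_i$ be its middle radius. Our family consists of the functions
$$
\phi=1-\prod_{i=1}^J\left(1-\zeta\Big(\frac{\dist(\cdot,x_i)-\rho_i}h\Big)\right)
$$
arising from all possible selections. On $S_i$ we have $|\nabla^j\dist(\cdot,x_i)|\leq Cr^{1-j}\leq Ch^{1-j}$. Together with the bounded overlap this gives (i).

Next, $\phi=1$ near each sphere $\partial B(x_i,\rho_i)$. Therefore (ii) holds with
$$
\Omega_i=B(x_i,\rho_i)\setminus\bigcup_{j<i}\overline{B(x_j,\rho_j)}\,.
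$$
For (iii) we select $S_i$ with $\nu(S_i)\leq\nu(B(x_i,2r))/K$ and note that $\{\phi>0\}\subset\bigcup_iS_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove that $N(P-V)\leq Lm+Cm^{1-\theta}$ whenever $m$ is large and $\int_MV^p\leq m$. Let $h=m^{-1/d}$. The constant function $h^{1-2s}$ has norm $Chm^{1/p}$ in $L^p(M)$.

We first take $P=T$. Let $K\geq1$ be an integer such that $r=Kh\leq r_2:=\min\{r_0/2,r_1\}$. The measure $\nu$ with density $V^p+h^{-d}$ has total mass at most $Cm$. We apply Lemma \ref{cut} with the function $\phi$ from Lemma \ref{shells}\,(iii) and with $\Omega=\bigcup_i\Omega_i$. Then $\mu\leq Cm/K$. As the sets $\Omega_i$ are disjoint, \eqref{eq:small} with $\epsilon=h$ gives
\begin{align*}
N(T-V)&\leq\sum_iN_{\Omega_i}(T-\tilde V)+C(1+m/K)\\
&\leq\left(1+Ch+Cr^2\right)L\int_M\big(\tilde V+Ch^{1-2s}\big)^p+C(1+m/K)\,.
\end{align*}
By Minkowski's inequality the last integral is at most $m(1+C/K+Ch)$. We conclude that
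\begin{equation}\label{eq:balance}
N(T-V)\leq Lm+Cm\left(h+K^{-1}+K^2h^2\right).
\end{equation}
With $K=\lfloor h^{-2/3}\rfloor$ the error is at most $Cmh^{2/3}=Cm^{1-2/(3d)}$. In the locally conformally flat case the term $K^2h^2$ is absent. We then take $K=\lfloor r_2/h\rfloor$ and obtain the error $Cmh=Cm^{1-1/d}$.

In general $P-T$ has order at most $2s-1$, so $|\langle u,(P-T)u\rangle|\leq C\|u\|_{H^s}\|u\|_{H^{s-1}}$. By \eqref{eq:interp}, $P\geq(1-h)T-Ch^{1-2s}$. Thus $N(P-V)\leq N(T-W)$ with $W=(1-h)^{-1}(V+Ch^{1-2s})$. Since $\int_MW^p\leq m+Cm^{1-1/d}$, the assertion follows from the case $P=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\beta=1-1/d$ and $f(m)=F(m)/m$. By the definition of $L$ we have $\sup f=L$. Moreover,
\begin{equation}\label{eq:super}
F(m+m')\geq F(m)+F(m')\,,
\end{equation}
because we can restrict two potentials to the supports of their trial spaces and then translate them apart. In particular $f(jm)\geq f(m)$ for all integers $j\geq1$, so that $\limsup_{m\to\infty}f(m)=L$.

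We claim that there are $\tau\in(0,\frac12]$, $m_0$ and $C$, depending only on $d$ and $s$, such that for every $m\geq m_0$
\begin{equation}\label{eq:step}
f(m)\leq f(m')+Cm^{-1/d}\qquad\text{for some }m'\in\big[\tau m,(1-\tfrac\tau2)m\big]\,.
\end{equation}
Let $V$ attain $F(m)$. Increasing $V$ if necessary, we may assume that the measure $\nu=V^p\,dx$ has total mass $m$. We locate a separating sphere as in \cite{Ha}. Suppose that a ball of radius $4$ can be covered by $c_d$ unit balls, and let $\tau=1/(2c_d)$. The function $r\mapsto\sup_x\nu(B(x,r))$ tends to $0$ as $r\to0$ and to $m$ as $r\to\infty$. Hence there are $x_0$ and $r$ such that $\nu(B(x_0,r))\geq\tau m$, while every ball of radius $r/2$ has mass less than $\tau m$. It follows that $\nu(B(x_0,2r))\leq m/2$.

Let $K=\lfloor m^{1/d}\rfloor$ and $h=r/K$. Among the $K$ shells of width $h$ between the radii $r$ and $2r$ around $x_0$, one has mass at most $m/K$. Let $\rho$ be its middle radius. We apply Lemma \ref{cut} with
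$$
\phi(x)=\zeta\big((|x-x_0|-\rho)/h\big)\,,\qquad\Omega=\Omega_1\cup\Omega_2\,,
$$
where $\Omega_1$ and $\Omega_2$ are the interior and the exterior of the sphere $|x-x_0|=\rho$. Since $h\leq r$, the constant in \eqref{eq:cutoff} depends only on $d$ and $s$, and
$$
\mu\leq m/K+Ch^{-d}\,r^{d-1}h\leq Cm^\beta\,.
$$
With $m_i=\int_{\Omega_i}\tilde V^p\,dx$ we obtain
$$
F(m)\leq F(m_1)+F(m_2)+Cm^\beta\,,\qquad m_1+m_2\leq m+Cm^\beta\,.
$$
Both $m_i$ are at least $\tau m$, since $\tilde V\geq V$. For large $m$ both are therefore at most $(1-\tau/2)m$. Let $m'$ be the one for which $f$ is larger. Then $F(m)\leq f(m')(m+Cm^\beta)+Cm^\beta$, and \eqref{eq:step} follows because $f\leq L$.

Now fix $m\geq m_0$. Choose $\bar m>m$ with $f(\bar m)\geq L-m^{-1/d}$. Starting from $\bar m$, apply \eqref{eq:step} repeatedly until the argument is at most $m$ for the first time. We end at some $m'\in[\tau m,m]$. The arguments decrease at least geometrically, so the errors add up to at most $Cm^{-1/d}$. In terms of $\delta(m)=Lm-F(m)$ this says that $\delta(m')\leq Cm^\beta$. By \eqref{eq:super},
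$$
\delta(m)\leq Cm^\beta+\delta(m-m')\,,\qquad0\leq m-m'\leq(1-\tau)m\,.
$$
We iterate this inequality until the argument falls below $m_0$. There we use the trivial bound $\delta(y)\leq Ly\leq Lm_0^{1/d}y^\beta$, which also covers the case $m<m_0$. Summing another geometric series we obtain $\delta(m)\leq Cm^\beta$.
\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{Pseudo-differential operators on vector bundles}

Lemma \ref{cut} uses that $T$ is local and non-negative. If one is content with the leading term, neither property is needed. We work with the Birman--Schwinger operator and freeze coefficients, as Birman and Solomyak do for a fixed weight \cite{BiSo}. Lemma \ref{shells} and Cwikel's theorem make this procedure uniform in the weight.

In this section $d\geq2$, $0<\alpha<d$ and $p=d/\alpha$. For a compact self-adjoint operator $H$ and $\tau>0$, let $n(\tau,H)$ be the number of eigenvalues of $H$ larger than $\tau$. We shall use Weyl's inequality $n(\tau+\tau',H+H')\leq n(\tau,H)+n(\tau',H')$ without further mention. All potentials are bounded, non-negative and compactly supported. Cwikel's theorem (see \cite{Cw} or \cite[Corollary 2.2]{Fr}), applied with the exponent $2p>2$, states that
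\begin{equation}\label{eq:cw}
n\big(\tau,V^{1/2}(-\Delta)^{-\alpha/2}V^{1/2}\big)\leq C\tau^{-p}\int_{\R^d}V^p\,dx\,.
\end{equation}

Let $a$ be a smooth function on $\R^d\setminus\{0\}$, homogeneous of degree $-\alpha$, with values in the Hermitian $\ell\times\ell$ matrices. It need not have a sign. By \eqref{eq:cw} there is a smallest constant $L(a)$ such that for all $V$ and $\tau$
\begin{equation}\label{eq:la}
n\big(\tau,V^{1/2}a(-i\nabla)V^{1/2}\big)\leq L(a)\,\tau^{-p}\int_{\R^d}V^p\,dx\,.
\end{equation}
Let $E$ be a Hermitian bundle of rank $\ell$ over $M$. We say that a classical pseudo-differential operator on $E$ is \emph{modeled on $a$} if, for every $x\in M$, its principal symbol at $x$ equals $a$ in suitable orthonormal bases of $T_x^*M$ and $E_x$.

\begin{theorem}\label{pseudo}
Let $A$ be a self-adjoint classical pseudo-differential operator of order $-\alpha$ on $E$ which is modeled on $a$, and let
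$$
F_A(m)=\sup\Big\{n\big(1,V^{1/2}AV^{1/2}\big):\ \int_MV^p\leq m\Big\}\,.
$$
Then $F_A(m)/m\to L(a)$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Fix a unitary connection on $E$ and let $J=(1+\nabla^*\nabla)^{-\alpha/4}$. Then
\begin{equation}\label{eq:cwm}
n\big(\tau,V^{1/2}J^2V^{1/2}\big)\leq C\tau^{-p}\int_MV^p\,.
\end{equation}
Indeed, the left side is the maximal dimension of a subspace of $H^{\alpha/2}(M,E)$ on which $\int V|u|^2>\tau\|J^{-1}u\|_2^2$ for $u\neq0$. If $\sum_j\chi_j^2=1$ is a partition of unity subordinate to local trivializations, then $\|J^{-1}u\|_2^2\geq c\sum_j\|\chi_ju\|^2_{H^{\alpha/2}(\R^d)}$, so \eqref{eq:cwm} follows from \eqref{eq:cw}. In particular,
\begin{equation}\label{eq:norm}
\|JV^{1/2}\|^2\leq C\|V\|_p\,.
\end{equation}

Next we freeze the coefficients. Let $r$ be small and let $\chi_i:M\to[0,1]$ be finitely many smooth functions with disjoint supports, $\supp\chi_i\subset B(x_i,2r)$. Choose bases at $x_i$ in which the principal symbol is $a$. Normal coordinates, parallel transport along rays and multiplication by $(\det g)^{1/4}$ identify $L^2(B(x_i,2r),E)$ unitarily with $L^2(B(0,2r),\C^\ell)$. This identification commutes with multiplication by functions. Let $A_i$ be the operator which corresponds to $\chi_i\,a(-i\nabla)\chi_i$, and let
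$$
B=\chi A\chi-\sum_iA_i\,,\qquad\chi=\sum_i\chi_i\,.
$$
Since $a$ is integrable near the origin, its low frequencies contribute a smooth kernel to $A_i$. Thus $B$ is a self-adjoint classical operator of order $-\alpha$. Its principal symbol is bounded by $Cr|\xi|^{-\alpha}$, with $C$ independent of $r$ and of the $\chi_i$. The essential norm of an operator of order zero is the supremum of the norm of its principal symbol \cite{KoNi}. By the spectral theorem we can therefore write
\begin{equation}\label{eq:freeze}
B=J(B'+B'')J\,,\qquad\|B'\|\leq Cr\,,\qquad\operatorname{rank}B''<\infty\,,
\end{equation}
with self-adjoint $B'$ and $B''$. Only the rank depends on the choice of the $\chi_i$.

\emph{Upper bound.} Fix a small $r$, an integer $K\geq1$ and $\tau,\eta\in(0,1/4)$. Given $V$ with $\int_MV^p\leq m$, take $\phi$ from Lemma \ref{shells}\,(iii) for the measure with density $V^p$. Put
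$$
\chi_i=(1-\phi)1_{\Omega_i}\,,\qquad V'=V1_{\{\phi=0\}}\,,\qquad V''=V1_{\{\phi>0\}}\,.
$$
Then $\int_M(V'')^p\leq Cm/K$. We have $A=JA_0J$ with $A_0$ bounded, and $V^{1/2}=V'^{1/2}+V''^{1/2}$. By the Schwarz inequality,
$$
V^{1/2}AV^{1/2}\leq V'^{1/2}AV'^{1/2}+C\eta\,V'^{1/2}J^2V'^{1/2}+C\eta^{-1}\,V''^{1/2}J^2V''^{1/2}\,.
$$
Since $\chi=1$ where $V'\neq0$, the first term on the right side equals
$$
\sum_iV'^{1/2}A_iV'^{1/2}+V'^{1/2}JB'JV'^{1/2}+V'^{1/2}JB''JV'^{1/2}\,.
$$
The sum over $i$ is an orthogonal sum of Euclidean operators, to which we apply \eqref{eq:la} at the level $1-3\tau$. To the term with $B'$ and to the two terms with $\eta$ we apply \eqref{eq:cwm} at the level $\tau$. The rank of $B''$ is bounded by a number $R=R(r,K)$, because $\phi$ belongs to a finite family. Altogether,
$$
F_A(m)\leq\frac{1+Cr^2}{(1-3\tau)^p}\,L(a)\,m+\frac C{\tau^p}\Big(r^p+\eta^p+\frac1{\eta^pK}\Big)m+R\,.
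$$
We divide by $m$ and let, in this order, $m\to\infty$, $K\to\infty$, $r\to0$, $\eta\to0$ and $\tau\to0$. This gives $\limsup F_A(m)/m\leq L(a)$.

\emph{Lower bound.} Let $V\neq0$ be a potential on $\R^d$ and $k=n(1,V^{1/2}a(-i\nabla)V^{1/2})$. Choose $\sigma>0$ such that these $k$ eigenvalues exceed $1+\sigma$. Fix distinct points $x_1,\dots,x_j\in M$ and, for small $r$, functions $\chi_i$ as above with $\chi_i=1$ near $x_i$. For small $t$ let $V_t$ be the sum of the $j$ potentials given by $t^{-\alpha}V(x/t)$ in the coordinates around the points $x_i$. Then $\int_MV_t^p\to j\int V^p\,dx$ as $t\to0$, and
$$
V_t^{1/2}AV_t^{1/2}=\sum_iV_t^{1/2}A_iV_t^{1/2}+V_t^{1/2}J(B'+B'')JV_t^{1/2}\,.
$$
By scaling, the sum over $i$ has $jk$ eigenvalues larger than $1+\sigma$. The operators $V_t^{1/2}J$ are uniformly bounded by \eqref{eq:norm}. They tend to zero strongly, since $\|V_t^{1/2}Jf\|_2^2=O(t^{d-\alpha})$ for smooth $f$. Hence the term with $B''$ tends to zero in norm. The term with $B'$ has norm at most $Cr\|V_t\|_p$, which is less than $\sigma/2$ if $r$ was chosen small enough. For small $t$ we conclude that $n(1,V_t^{1/2}AV_t^{1/2})\geq jk$. Thus
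$$
F_A\Big(j\int V^p\,dx+1\Big)\geq jk\qquad\text{for all }j\geq1\,.
$$
As $F_A$ is non-decreasing, $\liminf F_A(m)/m\geq k/\int V^p\,dx$. It remains to take the supremum over $V$.
\end{proof}

\subsection{Dirac operators and operators of fractional order}

Let $P$ be a self-adjoint, elliptic, classical pseudo-differential operator of order $\alpha$ on $E$, and let $\Pi$ be the projection onto its kernel. Assume that $A=(P+\Pi)^{-1}$ is modeled on a function $a$ which is not everywhere negative definite. Then $L(a)>0$. For smooth $\omega>0$ let $\lambda_k^+(\omega)$ be the $k$-th positive eigenvalue of the problem $Pu=\lambda\omega^\alpha u$, and put
$$
\Lambda_k^+(P)=\inf_{\omega}\lambda_k^+(\omega)\Big(\int_M\omega^d\Big)^{\alpha/d}\,.
$$

\begin{corollary}\label{general}
Under these assumptions, $k^{-\alpha/d}\Lambda_k^+(P)\to L(a)^{-\alpha/d}$ as $k\to\infty$.
\end{corollary}

\begin{proof}
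Let $\kappa=\dim\ker P$ and $V=\lambda\omega^\alpha$, so that $\int_MV^p=\lambda^p\int_M\omega^d$. The operator $\omega^{-\alpha/2}(P+\Pi)\omega^{-\alpha/2}$ has exactly $n(1,V^{1/2}AV^{1/2})$ eigenvalues in $(0,\lambda)$. Removing $\Pi$ changes this number by at most $\kappa$. Therefore
$$
F_A(m)\geq k-\kappa\quad\text{if }m>\Lambda_k^+(P)^p\,,\qquad
F_A(m)<k+\kappa\quad\text{if }m<\Lambda_k^+(P)^p\,.
$$
For the second statement we have approximated a bounded potential in $L^p$ by smooth positive ones; by \eqref{eq:norm} the corresponding operators converge in norm. The assertion now follows from Theorem \ref{pseudo}.
\end{proof}

\begin{example}
Let $M$ be a closed spin manifold of dimension $d\geq2$ and let $P=D_g$ be its Dirac operator. Here $\alpha=1$ and $a(\xi)=|\xi|^{-2}\sum_j\gamma_j\xi_j$, where the $\gamma_j$ are Hermitian Clifford matrices. By conformal covariance, $\lambda_k^+(\omega)$ is the $k$-th positive eigenvalue of $D_{\omega^2g}$. Thus
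$$
\lim_{k\to\infty}k^{-1/d}\inf_{\hat g\in[g]}\lambda_k^+(D_{\hat g})\vol(M,\hat g)^{1/d}
$$
exists and depends only on $d$. For surfaces these infima were studied in \cite{KaMePo,Ma}. Martynyuk \cite{Ma} computed them on $\Sph^2$, where $\Lambda_{2k}^+=\sqrt{4\pi k}$ if multiplicities are counted over $\C$. Combined with his result, Corollary \ref{general} gives
$$
\Lambda_k^+(D_g)^2=2\pi k+o(k)
$$
for every conformal class and every spin structure on every closed oriented surface.
\end{example}

\begin{example}
Let $0<s<d/2$ be real and let $P$ be a self-adjoint classical operator with principal symbol $|\xi|_g^{2s}$. Then $L(a)=L_{d,s}$ by the Birman--Schwinger principle. Hence the last assertion of Corollary \ref{weyl} extends to the conformally covariant operators of fractional order constructed in \cite{GrZw}.
\end{example}

\section{Concluding remarks}

We return to the setting of Section \ref{sec:weyl} and comment on the leading coefficient, on the best CLR constant of a manifold, and on the remainder.

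\subsection{The size of the constant}

For a fixed metric, $\lambda_k(g)^p\vol(M,g)$ behaves like $k/L^{\mathrm{sc}}$, where $L^{\mathrm{sc}}=(2\pi)^{-d}|\{\xi\in\R^d:|\xi|<1\}|$. The coefficient in Corollary \ref{weyl} is always strictly smaller, that is, $L>L^{\mathrm{sc}}$. This is seen from the example of Glaser, Grosse and Martin \cite{GlGrMa}. On the round sphere the spherical harmonics of degree at most $l$ span a space of dimension $k_l=\frac{(2l+d)(l+d-1)!}{d!\,l!}$, and $\lambda_{k_l}=\Gamma(l+\frac d2+s)/\Gamma(l+\frac d2-s)$. Since $L^{\mathrm{sc}}|\Sph^d|=2/d!$, stereographic projection gives
$$
\frac L{L^{\mathrm{sc}}}\geq\frac{d!\,k_l}{2\lambda_{k_l}^p}=1+\frac d{2l}+O(l^{-2})\,.
$$

We do not compute $L$, but every bound on it now carries over to all closed manifolds. For instance, for $d=3$ and $s=1$, Lieb's bound $L\leq0.116$ \cite{Li} shows that
$$
4.2\leq\lim_{k\to\infty}k^{-2/3}\Lambda_k(M,[g])\leq\Lambda_1(\Sph^3)<5.48\,.
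$$
The lower bound in \eqref{eq:hpp} is about $2.02$.

\subsection{The best constant on a manifold}

If $P_g$ is positive, then by Lemma \ref{dual} the optimal constant in $N(P_g-V)\leq L(M)\int_MV^p$ is $L(M)=\sup_kk\,\Lambda_k(M,[g])^{-p}$. Corollary \ref{weyl} shows that $L(M)\geq L$. It also shows that if the inequality is strict, then the supremum is attained, and every maximizing index satisfies
$$
k^\theta\leq C\left(L^{-1}-L(M)^{-1}\right)^{-1}.
$$
Thus only finitely many indices can be responsible for the value of a constant which exceeds the Euclidean one.

Corollary \ref{weyl} also shows that the gap condition in \cite[Theorem 1.4]{HuPePr2} is never satisfied. It does not decide whether infinitely many $\Lambda_k$ can be attained for some other reason.

\subsection{The remainder}

On the sphere, Theorem \ref{rate} can be restated as
$$
L\left(1-CN^{-1/d}\right)\leq N\Lambda_N(\Sph^d)^{-p}\leq L\,.
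$$
This reduces the determination of $L$, up to a relative error of order $N^{-1/d}$, to a problem with $N$ bound states. We do not claim that the exponents $1/d$ and $2/(3d)$ are optimal. Indeed, if $L$ is attained by a potential with finitely many bound states, then \eqref{eq:super} implies that $Lm-F(m)$ is bounded. The exponent $2/(3d)$ comes from balancing the cost of cutting against the curvature of the pieces in \eqref{eq:balance}. It would be interesting to know whether it can be replaced by $1/d$ on every manifold.

\end{document}
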